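# Haar null analytic convex sets and a sharp Steinhaus sum theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ravasini proved that a closed convex subset of a separable Banach space is Haar null if and only if it is Haar meagre. We prove this for all analytic (in particular, all Borel) midpoint convex subsets of separable F-spaces, and for all analytic subsemigroups of abelian Polish groups. The proof rests on a Steinhaus theorem valid in every abelian Polish group: the sum of three analytic sets that are not Haar null, or of two that are not Haar meagre, contains a translate of every sufficiently small compact set. In every infinite-dimensional separable Banach space, "three" cannot be replaced by "two". These results settle two problems of Banakh.

## 1. Introduction

Throughout, $G$ is an abelian Polish group with a complete invariant metric, and $B_r$ is the closed ball of radius $r$ about $0$. Measures are completed Borel probability measures, and vector spaces are real.

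A universally measurable set $A\subseteq G$ is *Haar null* [4] if there is a measure $\mu$ with $\mu(A-z)=0$ for all $z\in G$. An analytic set $A$ is *Haar meagre* [5] if there are a nonempty compact metric space $M$ and a continuous $f:M\to G$ such that $f^{-1}(A-z)$ is meagre for all $z\in G$. We call $\mu$ and $f$ *witnesses*. For Borel sets these are the usual definitions.

Call $E\subseteq G$ *Haar-open* if there is $r>0$ such that every compact subset of $B_r$ has a translate contained in $E$. By Lemma 4(a), this agrees with Banakh's notion of that name [1], and with being *compactivorous* [6, 13].

### Previously known results

- Matoušková [10] proved that in a separable reflexive Banach space, closed convex sets with empty interior are Haar null.
- Ravasini [14], answering a question of Esterle, Matheron and Moreau [6], proved that a **closed** convex subset of a separable **Banach** space is Haar null if and only if it is Haar meagre, if and only if it is not Haar-open. He later showed [15] that these conditions hold exactly when the weak\* closure of the set in the bidual has empty norm interior.
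- Banakh [1] (see also [2, §7]) proved that in a **countable product of locally compact** abelian groups, the sum of two universally measurable sets that are not Haar null is Haar-open. In particular, Borel convex subsets of $\mathbb R^{\mathbb N}$ that are not Haar null are Haar-open.

Banakh ends [1] with two problems. Does his theorem hold in Banach spaces, for instance in $c_0$ or $\ell_2$? In $\mathbb R^{\mathbb N}$, $c_0$ or $\ell_2$, is the sum of two Borel sets that are not Haar meagre Haar-open? To my knowledge both have remained open.

### New results

**Theorem 1.** *Let $C\subseteq G$ be analytic, and suppose that $C+C\subseteq T(C)$ for some topological automorphism $T$ of $G$. The following are equivalent:*

1. *$C$ is not Haar null;*
2. *$C$ is not Haar meagre;*
3. *$C$ is Haar-open.*

*In particular, this holds for every analytic midpoint convex subset of a separable completely metrizable topological vector space (take $Tx=2x$), and for every analytic subsemigroup of an abelian Polish group (take $Tx=x$).*

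Thus the main theorem of [14] needs neither closedness, nor a norm, nor local convexity. The extension is substantial even in $\ell_2$: Section 6 gives a Borel convex cone that is not Haar null although all its closed convex subsets are.

Theorem 1 follows from a result that involves no convexity.

**Theorem 2.** *Let $G$ be any abelian Polish group and let $A_1,A_2\subseteq G$ be analytic.*

*(a) If $A_3\subseteq G$ is universally measurable and none of $A_1,A_2,A_3$ is Haar null, then $A_1+A_2+A_3$ is Haar-open.*

*(b) If neither $A_1$ nor $A_2$ is Haar meagre, then $A_1+A_2$ is Haar-open.*

Part (b) answers Banakh's second problem positively. One summand is not enough there, as the irrationals in $\mathbb R$ show. The next theorem shows that (a) is also optimal, and answers his first problem negatively.

**Theorem 3.** *Every infinite-dimensional separable Banach space contains a closed set $A$ that is not Haar null, such that $A+A$ is closed and Haar meagre. In particular, $A+A$ is not Haar-open.*

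The plan for Theorem 2(a) is as follows. A minimax argument and a fusion construction give, for a sufficiently lacunary compact set, a random translation that puts each of its points into $A_1$ with probability at least $1/2$. The same holds for $A_2$. Every small compact set lies in a sum of two such lacunary sets, and $A_3$ is used to cancel the two random translations.

## 2. Preliminaries

We use standard facts from [8]. Analytic sets are universally measurable and have the Baire property. They are preserved by countable unions, countable intersections, and continuous images and preimages.

If $K_n\subseteq B_{2^{-n}}$ are nonempty and compact, then $\sum_nK_n=\{\sum_nx_n:x_n\in K_n\}$ is compact, being a continuous image of $\prod_nK_n$.

A set $E$ is *compactivorous* if every nonempty compact set has a nonempty relatively open subset with a translate in $E$. Banakh's definition of Haar-open requires in addition that this subset can be chosen to contain any prescribed point of the compact set. It therefore lies between our definition and compactivorousness. The next lemma is essentially known [1, 4, 5, 13].

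**Lemma 4.**

*(a) A set is Haar-open if and only if it is compactivorous.*

*(b) An analytic Haar-open set is neither Haar null nor Haar meagre. A closed set that is not Haar-open is Haar meagre.*

*(c) For any $r>0$, witnesses can be chosen to be concentrated on a compact subset of $B_r$ (for measures), or to take values in $B_r$ (for maps). Countable unions of analytic Haar null sets are Haar null, and likewise for Haar meagre sets.*

*Proof.* (a) Haar-open sets are clearly compactivorous. If $E$ is not Haar-open, choose compact sets $K_n\subseteq B_{2^{-n}}$ with no translate in $E$. We may assume $0\in K_n$. A relative neighbourhood of a point $\sum_m y_m$ of $\sum_mK_m$ contains $y_1+\dots+y_{n-1}+K_n$ for large $n$, so it has no translate in $E$.

(b) Every measure gives positive mass to compact sets of arbitrarily small diameter. Every continuous $f:M\to G$ maps some closed set with nonempty interior onto a compact set of diameter at most $r$. This proves the first assertion. If $E$ is closed and not Haar-open, (a) gives a nonempty compact $K$ in which every $K\cap(E-z)$ is nowhere dense. The inclusion map of $K$ is a witness.

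(c) Restrict a witness measure to a small compact set of positive measure, normalise and translate. Restrict a witness map to the closure of a small nonempty open set and translate.

Given sets $A_n$, choose witnesses $\mu_n$, or $f_n:M_n\to G$, living in $B_{2^{-n}}$. By Fubini's theorem, the infinite convolution of the $\mu_n$ is a witness for every $A_n$. By the Kuratowski–Ulam theorem, the same is true of the map $(m_n)\mapsto\sum_n f_n(m_n)$ on $\prod_n M_n$. ∎

The next lemma is a version of Matoušková's $(\delta,r)$ criterion [9] in which the mass is close to $1$.

**Lemma 5.** *Let $Z$ be universally measurable and not Haar null, and let $0<\eta<1$. There is $r>0$ such that every measure $\mu$ concentrated on $B_r$ satisfies $\mu(Z-z)>1-\eta$ for some $z\in G$.*

*Proof.* Otherwise there are measures $\mu_n$ on $B_{2^{-n}}$ with $\mu_n(Z-z)\le1-\eta$ for all $z$. Let $\xi_n$ be independent with laws $\mu_n$. Since $Z$ is not Haar null, there are $z\in G$ and a compact $Z_0\subseteq Z$ such that the event $E=\{z+\sum_n\xi_n\in Z_0\}$ has positive probability.

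For each $n$ we have $\mathbb P(E\mid \xi_m,\ m\ne n)\le1-\eta$ almost surely. Hence $\mathbb P(E\mid\xi_1,\dots,\xi_{n-1})\le1-\eta$ almost surely. By Lévy's zero–one law the left side converges to $1_E$ almost surely. So $\mathbb P(E)=0$, a contradiction. ∎

## 3. Translating finite sets

For $Z\subseteq G$ and a finite, possibly empty, set $S\subseteq G$, put
$$Z[S]=\{z\in Z: z+S\subseteq Z\}.$$
This set is analytic when $Z$ is.

**Lemma 6.** *Let $Z\subseteq G$ be analytic.*

*(a) Suppose $Z$ is not Haar null and $0<\eta<1$. There is $r>0$ such that for every nonempty finite $F\subseteq B_r$ there is a probability distribution $q$ on the subsets of $F$ with the following properties:*

- *$Z[S]$ is not Haar null whenever $q(S)>0$;*
- *$q\{S:x\in S\}\ge1-\eta$ for every $x\in F$.*

*(b) Suppose $Z$ is not Haar meagre. There is $r>0$ such that, for every finite $F\subseteq B_r$, the set $Z[F]$ is not Haar meagre.*

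*Proof.* (a) Let $2r$ be a radius given by Lemma 5 for $Z$ and $\eta/2$. Fix $F$, and let $\mathcal S$ be the family of all $S\subseteq F$ for which $Z[S]$ is not Haar null. The set
$$N=\bigcup\{Z[S]:S\subseteq F,\ S\notin\mathcal S\}$$
is Haar null. Let $\nu$ be a witness for it, concentrated on $B_r$.

Let $p$ be any probability distribution on $F$, and put $\mu=\frac12(\delta_0+p)$. Since $\mu*\nu$ is concentrated on $B_{2r}$, there is $z$ with
$$\int\mu(Z-z-u)\,d\nu(u)=(\mu*\nu)(Z-z)>1-\eta/2 .$$
As $\nu(N-z)=0$, some point $y=z+u\notin N$ satisfies $\mu(Z-y)>1-\eta/2$. With $S=\{x\in F:y+x\in Z\}$, this says
$$1_Z(y)+p(S)>2-\eta .$$
Hence $y\in Z$ and $p(S)>1-\eta$. Also $y\in Z[S]\setminus N$, so $S\in\mathcal S$.

Thus for every distribution $p$ on $F$ there is $S\in\mathcal S$ with $p(S)>1-\eta$. Von Neumann's minimax theorem, applied to the finite matrix $(1_S(x))_{x\in F,\,S\in\mathcal S}$, gives the required $q$ on $\mathcal S$.

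(b) Otherwise there are finite sets $F_n\subseteq B_{2^{-n}}$ such that each $Z[F_n]$ is Haar meagre. We may assume $0\in F_n$. Let $f:M\to G$ be a witness for $N=\bigcup_nZ[F_n]$, and define
$$\Phi:M\times\prod_nF_n\to G,\qquad \Phi(m,(x_n))=f(m)+\sum_nx_n .$$
By the Kuratowski–Ulam theorem, $\Phi$ is also a witness for $N$.

It is not a witness for $Z$. So for some $z$, the set $\Phi^{-1}(Z-z)$ is comeagre in a nonempty basic open set $O$. Choose $n$ such that $O$ does not restrict the coordinate $x_n$. For $y\in F_n$, let $O_y$ be the nonempty open subset of $O$ where $x_n=y$. Changing $x_n$ from $0$ to $y$ is a homeomorphism $O_0\to O_y$ that adds $y$ to the value of $\Phi$.

Hence comeagre many $u\in O_0$ satisfy $z+\Phi(u)+F_n\subseteq Z$. For these $u$ we have $z+\Phi(u)\in Z[F_n]\subseteq N$. This contradicts the meagreness of $\Phi^{-1}(N-z)$. ∎

## 4. Proofs of Theorems 1 and 2

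A *gauge* is a function $\gamma$ that assigns a number in $(0,2^{-n-1}]$ to each sequence $(F_1,\dots,F_n)$, $n\ge0$, of nonempty finite subsets of $G$. A finite or infinite sequence of such sets is *$\gamma$-admissible* if
$$F_n\subseteq B_{\gamma(F_1,\dots,F_{n-1})}\quad\text{for each of its terms } F_n .$$

We treat measure and category together. In the *measure case*, "large" means analytic and not Haar null. In the *category case*, it means analytic and not Haar meagre. By Lemma 4(c), if a large set is a countable union of analytic sets, then one of them is large.

**Lemma 7.** *Let $A$ be large and $\rho>0$. There are a gauge $\gamma$ and a point $a\in G$ with the following property. For every infinite $\gamma$-admissible sequence $(F_n)$ there are random sets $S_n\subseteq F_n$ and a random point $\zeta\in a+B_\rho$, on a common probability space, such that:*

*(i) at every outcome, $\zeta+\sum_nx_n\in A$ for all $(x_n)\in\prod_nS_n$;*

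*(ii) for every fixed $(x_n)\in\prod_nF_n$, we have $\mathbb P(x_n\in S_n\text{ for all }n)\ge\frac12$.*

*In the category case we can moreover take $S_n=F_n$ for all $n$.*

*Proof.* Let $\pi:\mathbb N^{\mathbb N}\to A$ be a continuous surjection. For a finite string $s$ of natural numbers, let $A_s$ be the image under $\pi$ of the set of sequences extending $s$. These sets are analytic, $A_\varnothing=A$, and $A_s=\bigcup_kA_{s^\frown k}$.

We define $\gamma$ by recursion along admissible sequences; its other values are irrelevant. To each admissible $(F_1,\dots,F_n)$ we attach the following data, which depend only on $F_1,\dots,F_n$:

- a probability distribution $p_n$ on the tuples $h=(S_1,\dots,S_n)$ with $S_i\subseteq F_i$, whose finite support we call $H_n$;
- for each $h\in H_n$, a large set $Z_h$ of diameter at most $2^{-n}\rho$;
- for each $h\in H_n$, a map $\sigma_h:S_1\times\dots\times S_n\to\mathbb N^n$ such that

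$$Z_h+x_1+\dots+x_n\subseteq A_{\sigma_h(x)}\qquad\text{for all }x\in S_1\times\dots\times S_n. \tag{1}$$

For $n=0$, let $Z_\varnothing$ be a large subset of $A$ of diameter at most $\rho$, and fix $a\in Z_\varnothing$.

Suppose the data for $(F_1,\dots,F_n)$ are given. Since $H_n$ is finite, we can choose $\gamma(F_1,\dots,F_n)\le2^{-n-1}$ to be a radius that works in Lemma 6 for all $Z_h$, $h\in H_n$. In the measure case we use $\eta=2^{-n-2}$.

Let $F_{n+1}$ be an admissible next term. For $h\in H_n$, let $q_h$ be the distribution on subsets of $F_{n+1}$ given by Lemma 6(a) for $Z_h$. In the category case, let $q_h$ instead be the point mass at $F_{n+1}$. Put $p_{n+1}(h,S)=p_n(h)q_h(S)$.

Fix $(h,S)\in H_{n+1}$, with $h=(S_1,\dots,S_n)$. The set $Z_h[S]$ is large. If $z\in Z_h[S]$, $x\in S_1\times\dots\times S_n$ and $y\in S$, then $z+y\in Z_h$, so (1) gives
$$z+x_1+\dots+x_n+y\in\bigcup_kA_{\sigma_h(x)^\frown k}.$$
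Therefore $Z_h[S]$ is the union of the countably many analytic sets
$$Z_h[S]\cap D\cap\bigcap_{(x,y)}\bigl(A_{\sigma_h(x)^\frown k(x,y)}-x_1-\dots-x_n-y\bigr).$$
Here $D$ runs through a countable cover of $G$ by closed sets of diameter at most $2^{-n-1}\rho$, and $k$ runs through the maps from the finite set $S_1\times\dots\times S_n\times S$ to $\mathbb N$. An intersection over an empty index set is $G$.

One of these sets is large. Call it $Z_{(h,S)}$, and for the corresponding $k$ put $\sigma_{(h,S)}(x,y)=\sigma_h(x)^\frown k(x,y)$. This completes the recursion. Note that $Z_{(h,S)}\subseteq Z_h$.

Now let $(F_n)$ be an infinite admissible sequence. Let $\Omega$ be the compact space of sequences $\omega=(S_n)$ with $\omega|n\in H_n$ for all $n$. The consistent distributions $p_n$ define a probability $\mathbb P$ on $\Omega$. Let $\zeta(\omega)$ be the unique point of $\bigcap_n\overline{Z_{\omega|n}}$. Then $\zeta$ is continuous and takes values in $a+B_\rho$.

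For $x_n\in F_n$ we have $\mathbb P(x_n\notin S_n)\le2^{-n-1}$. Summing over $n\ge1$ gives (ii).

For (i), fix $\omega=(S_n)$ and $(x_n)\in\prod_nS_n$. The strings $\sigma_{\omega|n}(x_1,\dots,x_n)$ extend one another, so they are the initial segments of some $\beta\in\mathbb N^{\mathbb N}$. Pick $z_n\in Z_{\omega|n}$. By (1), $z_n+x_1+\dots+x_n=\pi(\beta_n)$ for some $\beta_n$ with $\beta_n|n=\beta|n$. Letting $n\to\infty$ gives $\zeta(\omega)+\sum_nx_n=\pi(\beta)\in A$. ∎

The usual Banach–Dieudonné argument (cf. [11, 15]) places a compact set inside a sum of finite nets. It need not produce an admissible sequence, because the mesh of each net must be fixed before that net is chosen. Alternating between two gauges removes this circularity.

**Lemma 8.** *Let $\gamma,\gamma'$ be gauges. For every nonempty compact $K\subseteq B_{\gamma(\varnothing)}$ there are a $\gamma$-admissible sequence $(F_n)$ and a $\gamma'$-admissible sequence $(F_n')$ with*
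$$K\subseteq\sum_nF_n+\sum_nF_n'.$$

*Proof.* Put $K_1=K$, $r_1=\gamma(\varnothing)$ and $r_2=\gamma'(\varnothing)$. Suppose we have defined $r_1,\dots,r_{n+1}$, finite sets $D_1,\dots,D_{n-1}$, and a nonempty compact $K_n\subseteq B_{r_n}$. Choose a finite $D_n\subseteq K_n$ with $K_n\subseteq D_n+B_{r_{n+1}}$, and put
$$K_{n+1}=(K_n-D_n)\cap B_{r_{n+1}},\qquad
r_{n+2}=\begin{cases}\gamma(D_1,D_3,\dots,D_n)&n\text{ odd},\\ \gamma'(D_2,D_4,\dots,D_n)&n\text{ even}.\end{cases}$$
Then $K_{n+1}$ is nonempty and compact, and $K_n\subseteq D_n+K_{n+1}$.

Since $r_n\to0$, every point of $K$ equals $\sum_nd_n$ for some $d_n\in D_n$. Since $\sum_nr_n<\infty$, this series splits into its odd and even parts. Take $F_n=D_{2n-1}$ and $F_n'=D_{2n}$. These sequences are admissible because $D_n\subseteq B_{r_n}$. ∎

**Proof of Theorem 2.** (a) Let $2\rho$ be a radius given by Lemma 5 for $A_3$ and $\eta=\frac14$. Apply Lemma 7 with this $\rho$ to $A_1$ and to $A_2$, obtaining $(\gamma,a)$ and $(\gamma',a')$.

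Let $K\subseteq B_{\gamma(\varnothing)}$ be nonempty and compact, and take $(F_n)$ and $(F_n')$ from Lemma 8. Let $((S_n),\zeta)$ and $((S_n'),\zeta')$ be the corresponding random objects from Lemma 7, taken independent of each other. The random point $\xi=a+a'-\zeta-\zeta'$ lies in $B_{2\rho}$. Hence there is $v\in G$ with
$$\mathbb P(v+\xi\in A_3)>\tfrac34. \tag{2}$$

Let $x\in K$, and write $x=\sum_nx_n+\sum_nx_n'$ with $x_n\in F_n$ and $x_n'\in F_n'$. The event that $x_n\in S_n$ and $x_n'\in S_n'$ for all $n$ has probability at least $\frac14$. So it meets the event in (2). At a common outcome,
$$v+a+a'+x=\Bigl(\zeta+\sum_nx_n\Bigr)+\Bigl(\zeta'+\sum_nx_n'\Bigr)+(v+\xi)\in A_1+A_2+A_3 .$$
The point $v+a+a'$ does not depend on $x$. Thus $K$ has a translate in $A_1+A_2+A_3$.

(b) Apply the category case of Lemma 7 to $A_1$ and $A_2$ with $\rho=1$. For nonempty compact $K\subseteq B_{\gamma(\varnothing)}$, take $(F_n)$ and $(F_n')$ from Lemma 8. Then $\zeta+\sum_nF_n\subseteq A_1$ and $\zeta'+\sum_nF_n'\subseteq A_2$, so $\zeta+\zeta'+K\subseteq A_1+A_2$. ∎

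**Proof of Theorem 1.** By Lemma 4(b), condition 3 implies conditions 1 and 2. If condition 1 or 2 holds, then $C+C+C+C$ is Haar-open by Theorem 2. Moreover,
$$C+C+C+C\subseteq T(C)+T(C)=T(C+C)\subseteq T^2(C).$$
So $T^2(C)$ is Haar-open. Topological automorphisms preserve Haar-open sets, so $C$ is Haar-open. ∎

## 5. Proof of Theorem 3

We use three classical theorems.

- **Johnson–Rosenthal [7].** Every infinite-dimensional separable Banach space has an infinite-dimensional quotient with a Schauder basis.
- **Bartle–Graves** (see [3]). A bounded linear surjection between Banach spaces has a continuous right inverse.
- **Dvoretzky** (see [3]). For each $d$, every normed space of sufficiently large dimension contains vectors $f_1,\dots,f_d$ with $\frac12\|c\|_2\le\|\sum_kc_kf_k\|\le\|c\|_2$ for all $c\in\mathbb R^d$.

The construction records information about a measure in a translation vector, in the spirit of Solecki [16] and Matoušková–Zelený [12].

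### Step 0. Reduction to a space with a basis

Let $Q:X\to Y$ be a quotient map with continuous right inverse $s$, and suppose $A\subseteq Y$ is as in Theorem 3. Then $A'=Q^{-1}(A)$ and $A'+A'=Q^{-1}(A+A)$ are closed. A witness measure for $A'$ would push forward to one for $A$, so $A'$ is not Haar null. If $f$ witnesses that $A+A$ is Haar meagre, then $s\circ f$ does so for $A'+A'$.

We may therefore assume that $X$ has a basis $(v_k)$. After an equivalent renorming, the basis is normalised and all projections onto intervals of coordinates have norm at most $1$. Let $g_k$ be the coordinate functionals, and put $R_iy=\sum_{k>i}g_k(y)v_k$. Both $g_k$ and $R_i$ tend to $0$ uniformly on compact sets.

### Step 1. Matrices and paths

For $n\ge1$ put
$$t_n=2^{-n},\qquad L_n=144\cdot8^n,\qquad V_n=\{1,\dots,L_n\}^2 .$$
The first entry of $p\in V_n$ is its *colour*. Each colour is taken by $L_n$ elements of $V_n$.

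Choose pairwise disjoint finite intervals of $\mathbb N$ that leave infinitely many integers uncovered. Let $X_n$ be the span of the basis vectors in the $n$-th interval, and let $P_n$ be the basis projection onto $X_n$. We take the intervals long enough that Dvoretzky's theorem gives functionals $f^n_{pq}\in X_n^*$, indexed by $(p,q)\in V_n\times V_{n+1}$, with the estimates above. By the Hahn–Banach theorem there are biorthogonal vectors $e^n_{pq}\in X_n$ of norm at most $2$.

For $y\in X$, let $M_n(y)$ be the $V_n\times V_{n+1}$ matrix with entries $f^n_{pq}(P_ny)$. It depends linearly and continuously on $y$. By the upper Dvoretzky estimate, the squares of its entries sum to at most $\|y\|^2$. Call a row of $M_n(y)$ *quiet* if all its entries have absolute value at most $t_n$. Then
$$\text{at most }4^n\|y\|^2\text{ rows of }M_n(y)\text{ are not quiet.} \tag{3}$$

For $N\ge r$, let $O(r,N)$ be the set of $y$ for which there is a *path* $p_r,\dots,p_N$, with $p_n\in V_n$, such that:

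- for $r\le n<N$, the entry $(p_n,p_{n+1})$ of $M_n(y)$ has absolute value $>3t_n$, and all other entries of row $p_n$ have absolute value $<3t_n$;
- all entries of row $p_N$ of $M_N(y)$ have absolute value $<3t_N$.

Each $O(r,N)$ is open. Given $y$ and $r$, the starting point $p_r$ determines the whole path, including $N$, if such a path exists. So $y\in O(r,N)$ for at most $|V_r|$ values of $N$. Consequently, for fixed $r$, the open sets
$$U(r,i)=\bigcup_{N\ge\max(r,i)}O(r,N)$$
decrease to the empty set as $i\to\infty$.

### Step 2. The set $A$

Choose pairwise disjoint infinite sets $I_1,I_2,\dots$ among the uncovered integers. Choose maps $\tau_n:I_n\to\prod_{m\le n}\{1,\dots,L_m\}$ that take every value infinitely often. Let $J=\prod_n\{1,\dots,L_n\}$. A *code* is a pair $(i,j)\in(\prod_nI_n)\times J$ such that $\tau_n(i_n)=j|n$ for all $n$.

For a code $(i,j)$, let $A(i,j)$ be the set of $y$ with $\|y\|\le6$ such that, for every $n$:

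- **(A1)** $g_{i_n}(y)\ge4t_n$, and $|g_k(y)|\le t_n$ for all $k\in I_n$ with $k>i_n$;
- **(A2)** $\|R_{i_n}y\|\le6t_n$;
- **(A3)** every row of $M_n(y)$ of colour $j_n$ is quiet;
- **(A4)** $y\notin U(n,i_n)$.

Let $A$ be the union of the sets $A(i,j)$ over all codes.

Let $a\in A(i,j)$ and $b\in A(i',j')$. By (A1), $g_k(a+b)\ge3t_n$ for $k=\max(i_n,i_n')$, while $|g_k(a+b)|\le2t_n$ for all larger $k\in I_n$. Hence
$$\max(i_n,i_n')=\max\{k\in I_n:g_k(a+b)\ge3t_n\}. \tag{4}$$

### Step 3. The sets $A$ and $A+A$ are closed

For $c\in\mathbb N^{\mathbb N}$, let $A_c$ be the union of the $A(i,j)$ over the codes with $i_n\le c_n$ for all $n$. These codes form a compact set in the product topology, and the relation $y\in A(i,j)$ is closed in $(y,i,j)$. So $A_c$ is closed. By (A2), $A_c$ lies within distance $6t_n$ of a bounded subset of $\operatorname{span}(v_1,\dots,v_{c_n})$, for every $n$. Hence $A_c$ is compact.

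Given a compact $K\subseteq X$, choose $c$ such that $|g_k|<3t_n$ on $K$ whenever $k>c_n$. By (A1) and (4),
$$A\cap K=A_c\cap K,\qquad (A+A)\cap K=(A_c+A_c)\cap K .$$
Both intersections are compact. As $K$ was arbitrary, $A$ and $A+A$ are closed.

### Step 4. The set $A$ is not Haar null

By Lemma 4(c), it suffices to consider a measure $\mu$ concentrated on a compact subset $K$ of the unit ball, and to find $z$ with $\mu(A-z)>0$.

Choose $j\in J$ at random, with independent uniform coordinates. For fixed $y\in K$, (3) shows that (A3) fails for some $n$ with probability at most $\sum_n4^n/L_n<\frac14$. By Fubini's theorem we can fix $j$ such that
$$\mu\{y:\text{(A3) holds for all }n\}\ge\tfrac34 .$$

Now choose $i_1<i_2<\cdots$ with $i_n\in I_n$ and $\tau_n(i_n)=j|n$, taking $i_n$ so large that:

- $|g_k(y)|\le t_n$ for all $y\in K$ and $k\ge i_n$;
- $\|R_{i_n}y\|\le t_n$ for all $y\in K$;
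- $\mu(U(n,i_n))\le2^{-n-2}$.

The set $K'$ of those $y\in K$ that satisfy (A3) and (A4) for all $n$ has $\mu(K')\ge\frac12$.

Put $z=\sum_n5t_nv_{i_n}$. Then $\|z\|\le5$, $\|R_{i_n}z\|\le5t_n$ and $M_n(z)=0$ for all $n$. Also $g_{i_n}(z)=5t_n$, and $g_k(z)=0$ for all other $k\in I_n$. It follows that $K'+z\subseteq A(i,j)$. Hence $\mu(A-z)\ge\frac12$.

### Step 5. The set $A+A$ is Haar meagre

For $r\ge1$, consider the compact set
$$K_r=\sum_{n\ge r}\Bigl(\{0\}\cup\{6t_ne^n_{pq}:(p,q)\in V_n\times V_{n+1}\}\Bigr).$$
It contains $0$ and lies in the ball of radius $24t_r$. We show that no $K_r$ has a translate in $A+A$. Then $A+A$ is not Haar-open, so it is Haar meagre by Step 3 and Lemma 4(b).

Suppose $w+K_r\subseteq A+A$. Then $w\in A+A$, so $\|w\|\le12$, and by (4) we may define
$$c_n=\max\{k\in I_n:g_k(w)\ge3t_n\}.$$
The functionals $g_k$ with $k\in I_n$ vanish on $K_r$. So (4) gives
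$$\max(i_n,i_n')=c_n\ \text{ for all }n,\quad\text{whenever } A(i,j)+A(i',j')\text{ meets }w+K_r. \tag{5}$$

Apply (5) to one representation of $w$ itself. One of its two codes, say $(i^*,j^*)$, satisfies $i_n^*=c_n$ for all $n$ in an infinite set $W\subseteq\mathbb N$.

By (3), at most $144\cdot4^n<L_n$ rows of $M_n(w)$ are not quiet. So for every $n$ we can choose $p_n\in V_n$ of colour $j_n^*$ such that row $p_n$ of $M_n(w)$ is quiet. Put
$$N=\max(r,c_r),\qquad x=\sum_{n=r}^{N-1}6t_ne^n_{p_np_{n+1}}\in K_r .$$
Write $w+x=a+b$ with $a\in A(i,j)$ and $b\in A(i',j')$.

By (5), for every $n\in W$ one of $i_n,i_n'$ equals $i_n^*$. After interchanging $a$ and $b$ if necessary, $i_n=i_n^*$ for infinitely many $n$. For these $n$ we have $j|n=\tau_n(i_n)=j^*|n$. Hence $j=j^*$, and by (A3), row $p_n$ of $M_n(a)$ is quiet for every $n$.

Since $b=x+w-a$, each entry in row $p_n$ of $M_n(b)$ differs by at most $2t_n$ from the corresponding entry of $M_n(x)$. For $r\le n<N$, that row of $M_n(x)$ has the entry $6t_n$ in column $p_{n+1}$ and zeros elsewhere. For $n=N$ it is zero. So the path $p_r,\dots,p_N$ shows that $b\in O(r,N)$.

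But $N\ge c_r\ge i_r'$, so $b\in U(r,i_r')$. This contradicts (A4) for $b$, and Theorem 3 is proved. ∎

## 6. Borel convex sets versus closed convex sets

Theorem 1 cannot be deduced from the closed case by taking closures: the finitely supported sequences form a dense Haar null subspace of $\ell_2$. Nor can it be deduced by passing to closed convex subsets.

**Proposition 9.** *There is a Borel convex cone $C\subseteq\ell_2$ with empty interior that contains a translate of every compact set. Thus $C$ is not Haar null, while by [10] every closed convex set contained in $C$ is Haar null.*

*Proof.* Let $R_n$ be the projection that deletes the first $n$ coordinates. The functions $\alpha_n(x)=\|(R_nx)^+\|$ and $\beta_n(x)=\alpha_n(-x)$ are continuous and sublinear. Put
$$C=\{x:\text{for every }\varepsilon>0,\ \ \beta_n(x)\le\varepsilon\alpha_n(x)\text{ for all large }n\}.$$
This set is Borel and is closed under multiplication by positive scalars. It has empty interior, since it misses the dense set of eventually strictly negative sequences.

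Let $x,y\in C$ and $0<\varepsilon<\frac12$, and write $s_n=\alpha_n(x)+\alpha_n(y)$. For large $n$, sublinearity gives
$$s_n\le2\alpha_n(x+y)+\beta_n(x)+\beta_n(y)\le2\alpha_n(x+y)+\varepsilon s_n .$$
Hence $\beta_n(x+y)\le\varepsilon s_n\le4\varepsilon\alpha_n(x+y)$ for large $n$. So $x+y\in C$, and $C$ is a convex cone.

Let $K$ be nonempty and compact. The numbers $\kappa_n=\max_{x\in K}\|R_nx\|$, $n\ge0$, decrease to $0$. Define $z\in\ell_2$ by $z_n=(\kappa_{n-1}-\kappa_n)^{1/2}$. Then $z\ge0$ and $\|R_nz\|=\sqrt{\kappa_n}$. For $x\in K$ we get $\beta_n(z+x)\le\kappa_n$ and $\alpha_n(z+x)\ge\sqrt{\kappa_n}-\kappa_n$. Therefore $z+K\subseteq C$. ∎
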